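\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{fact}{Fact}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{obs}[thm]{Observation}
\newtheorem{cond}[thm]{Condition}

\newcommand{\R}{\mathfrak{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\Ro}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\spn}{\mathsf{span}}
\newcommand{\supp}{\mathsf{supp}}
\newcommand{\reach}{\mathsf{to}}
\newcommand{\ing}{\mathsf{in}}
\newcommand{\head}{\mathsf{head}}

\title{A short proof of the branching packing theorem for infinite matroid-rooted digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

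\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of A.~Joó \cite{joo} on independent and maximal branching packings in infinite matroid-rooted digraphs. It covers digraphs of any cardinality and both of his conditions on one-way infinite paths. Most of the original machinery is replaced by one augmenting path argument and a locality lemma that follows from it.
\end{abstract}

\section{Introduction}

The branching theorem of Edmonds \cite{edmonds} has a reachability version \cite{kkt} and a matroid version \cite{dns}, which were unified by Cs.~Király \cite{kiraly} (see also \cite{hs}). In infinite digraphs even the original theorem fails \cite{at}. It remains true if there is no forward-infinite path \cite{jooF}, and also if there is no backward-infinite path (an unpublished result of Thomassen, extended to countably many branchings in \cite{jooB}). Joó \cite{joo} found a common generalization of these positive results, stated below as Theorem~\ref{main}. His proof is the only one that we know. We give a much shorter one, which relies only on basic matroid theory and the lemmas of Zorn and Kőnig.

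The overall plan is Joó's. The branchings grow one edge at a time, as in Lovász's proof of Edmonds' theorem \cite{lovasz}. If they cannot be made to reach some vertex, then a shortest path in a linkage leads to a smaller counterexample, and iterating this produces a forbidden infinite path. From \cite{joo} we also take the $(i,e)$-extensions, the restriction $\R[X]$, the good sets and complementarity conditions (here ``draining'' and ``tight'' sets), and the treatment of limit steps.

The simplification has two sources. First, we work with the largest set to which a base cannot be linked. One shortest augmenting path, as in matroid intersection \cite{lawler}, shows that this set exists and is tight for \emph{all} the relevant linkages (Lemmas~\ref{augment} and~\ref{cut}). We therefore need neither the transfinite construction of the largest good set, nor the general duality theorem, nor the intersection and inheritance properties of tight sets from \cite[Sections 4 and 5]{joo}. Second, we show that an extension which is safe inside a vertex set does no harm outside it, \emph{even if the linkage condition fails there} (Lemma~\ref{local}). Rerouting lemmas of a similar kind, without matroids, are used in \cite{flames}. Ours may be applied after deleting a path that we wish to protect. This replaces the longest part of the original proof, \cite[Sublemma 1]{joo} with its auxiliary digraphs and matroid, by one paragraph.

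\section{Notations}

We write $X+x$ for $X\cup\{x\}$ and $X-x$ for $X\setminus\{x\}$, and we often omit the braces around singletons.

\subsection{Digraphs}

A digraph $D=(V,A)$ may have parallel edges but has no loops. For $X\subseteq V$, we denote the induced subdigraph by $D[X]$, the set of ingoing edges by $\ing_D(X)$, and the set of vertices from which $X$ is reachable by $\reach_D(X)$. Paths are directed and repeat no vertex. They are finite unless stated otherwise, and a \textbf{trivial} path has a single vertex. The segment of $P$ from $u$ to $v$ is $P[u,v]$. A \textbf{branching} with root set $W$ is a disjoint union of trees, each containing exactly one vertex of $W$ and directed away from it.

\subsection{Matroids}

Every matroid that we meet is a direct sum of matroids of finite rank. Independence, span and bases are thus determined summand by summand, and a set is independent if all its finite subsets are. We say that $J$ \textbf{spans} $F$ if $F\subseteq\spn(J)$. The following standard facts each concern only one summand.

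\begin{fact}\label{f1}
Let $I$ be independent and $i\in\spn(I)$. Among the subsets of $I$ that span $i$ there is a $\subseteq$-smallest one, denoted by $\supp_I(i)$. If $j\in\supp_I(i)$, then $I-j+i$ is a base of $\spn(I)$.
\end{fact}

\begin{fact}\label{f2}
Let $B$ be a base of $F$ and $j\in B$. Then $B-j+i$ is a base of $F$ for every $i\in F\setminus\spn(B-j)$. If $J\subseteq F$ spans $j$, then $J$ contains such an $i$ from the summand of $j$.
\end{fact}

\subsection{Matroid-rooted digraphs}

A \textbf{matroid-rooted digraph} $\R=(D,\M,\pi)$ consists of a digraph $D=(V,A)$, a matroid $\M$ on a set $S$, and a set $\pi(i)\subseteq V$ for each $i\in S$. It is convenient to allow $\pi(i)=\varnothing$. The \textbf{roots} in $X\subseteq V$ and the \textbf{need} of $X$ are
\[
\Ro(X)=\{i\in S:\pi(i)\cap X\neq\varnothing\}
\qquad\text{and}\qquad
\N(X)=\spn\big(\Ro(\reach_D(X))\big).
\]
We add a subscript when these refer to a matroid-rooted digraph other than $\R$. We call $\R$ \textbf{independent} if every $\Ro(v)$ is independent.

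A \textbf{branching packing} is a system $\cB=\{\cB_i\}_{i\in S}$ of edge-disjoint branchings in $D$ in which $\cB_i$ has root set $\pi(i)$. Put $\Ro_\cB(v)=\{i\in S: v\in V(\cB_i)\}$, and note that $\Ro_\cB(v)\subseteq\N(v)$. The packing is \textbf{independent} if every $\Ro_\cB(v)$ is independent, and \textbf{maximal} if $\Ro_\cB(v)$ spans $\N(v)$ for every $v$.

A \textbf{linkage} is a system of edge-disjoint paths, each labelled by a root at its first vertex. Labels may repeat. The linkage \textbf{delivers} $F\subseteq S$ to $T\subseteq V$ if its paths end in $T$ and its labels span $F$. For an independent $I$, an $(I,T)$\textbf{-linkage} is a linkage $\{P_i\}_{i\in I}$ whose paths end in $T$ and in which $P_i$ has label $i$. A vertex $v$ is \textbf{served} if $\N(v)$ can be delivered to $v$. Since superfluous paths can be discarded, this is equivalent to the existence of a $(B,v)$-linkage for some base $B$ of $\N(v)$.

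\section{Preparations}

\subsection{The conditions and the main theorem}

\begin{cond}[linkage condition]\label{link}
Every vertex is served.
\end{cond}

\begin{cond}\label{forw}
The rank of $\M$ is finite, and $\N(V(P))\subseteq\spn(\Ro(V(P)))$ for every forward-infinite path $P$.
\end{cond}

\begin{cond}\label{back}
$\M$ is the direct sum of countably many components of finite rank, and $\N(V(P))\subseteq\spn(\Ro(V(P)))$ for every backward-infinite path $P$.
\end{cond}

\begin{thm}[Joó \cite{joo}]\label{main}
Let $\R$ be an independent matroid-rooted digraph that satisfies the linkage condition and at least one of Conditions~\ref{forw} and~\ref{back}. Then $\R$ has an independent and maximal branching packing.
\end{thm}

Under either condition we may fix a decomposition of $\M$ into countably many summands of finite rank. We call their ground sets \textbf{blocks}.

\subsection{Safe extensions}

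Let $e$ be an edge from $u$ to $x$, and let $i\in\Ro(u)\setminus\spn(\Ro(x))$. The $(i,e)$\textbf{-extension} $\R'$ of $\R$ is obtained by deleting $e$ and adding $x$ to $\pi(i)$. It corresponds to giving $e$ to the branching $\cB_i$. This operation preserves independence, does not change $\Ro(V)$, and enlarges no need.

The extension \textbf{keeps} a vertex $t$ if $\N_\R(t)$ can be delivered to $t$ in $\R'$. In that case $t$ is served in $\R'$ and its need is unchanged. The extension is \textbf{safe} if it keeps $\head(e)$.

\subsection{Restriction to a vertex set}

For $X\subseteq V$ we define a matroid-rooted digraph $\R[X]$ on $D[X]$. Its matroid is the direct sum of $\M$ and the free matroid on $\ing_D(X)$. An element $i\in S$ gets the root set $\pi(i)\cap X$, and an edge $f\in\ing_D(X)$ gets the root set $\{\head(f)\}$. Suppose that $i\in S$ and that $e$ is an edge of $D[X]$. Then the $(i,e)$-extension $\R'$ of $\R$ is defined exactly when that of $\R[X]$ is, and the latter is $\R'[X]$.

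We say that $X$ \textbf{drains} to $T\subseteq X$ if all the roots of $\R[X]$ can be delivered to $T$ in $\R[X]$.

\begin{obs}\label{concat}
If $X$ drains to $T$ and $F$ can be delivered to $X\cup Z$, then $F$ can be delivered to $T\cup Z$.
\end{obs}

\begin{proof}
Let $\cL$ witness that $X$ drains to $T$. It contains a path $L_f$ with label $f$ for each $f\in\ing_D(X)$, and its labels from $S$ span $\Ro(X)$. Take a linkage delivering $F$ to $X\cup Z$. Leave the paths that avoid $X$ unchanged. Replace the paths that start in $X$ by the paths of $\cL$ with labels in $S$. Follow each remaining path until it first enters $X$, say through $f$, and continue along $L_f$.
\end{proof}

A set $X$ is \textbf{tight for} a linkage $\cP$ ending in $X$ if
\begin{itemize}
\item $\cP$ uses every ingoing edge and no outgoing edge of $X$, and
\item the labels of the paths that start in $X$ span $\Ro(X)$.
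\end{itemize}
In this case each path of $\cP$ meets $X$ in a terminal segment, its \textbf{trace}. We label the trace by the edge through which the path enters $X$, or by the old label if the path starts in $X$. The traces form a linkage in $\R[X]$, and they show that $X$ drains to the set of the last vertices of $\cP$.

\section{Duality and the obstacles to an extension}

\begin{lem}\label{augment}
Let $B$ be a base of $F:=\spn(\Ro(V))$, let $b\in B$, and let $\cP$ be a $(B-b,T)$-linkage. Suppose that $F$ cannot be delivered to $T$. Then there is a $\subseteq$-largest set $X\supseteq T$ to which $F$ cannot be delivered, and $X$ is tight for $\cP$.
\end{lem}

\begin{proof}
Write $I=B-b$, $H=\spn(I)$ and $\cP=\{P_j\}_{j\in I}$. Form $D^+$ from $D$ by adding each $i\in F$ as a new vertex, with an edge to every vertex of $\pi(i)$. Let $P_j^+$ be $P_j$ preceded by $j$. Form $D^*$ from $D^+$ by reversing the edges of the paths $P_j^+$ and adding an \emph{exchange edge} from $j$ to $i$ whenever $i\in H\setminus I$ and $j\in\supp_I(i)$. Let $X$ be the set of those vertices in $V$ that are unreachable from $F\setminus H$ in $D^*$. We claim that
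\begin{equation}\label{plus}
F\text{ can be delivered to }T+a\text{ for every }a\in V\setminus X.
\end{equation}

Take a shortest path $Q$ from $F\setminus H$ to $a$ in $D^*$. Let $i_0$ be its first vertex, and let $j_1i_1,\dots,j_mi_m$ be its exchange edges in order. Since $Q$ is shortest, $j_k\notin\supp_I(i_l)$ for $k<l$. Thus if we replace $j_1$ by $i_1$ in $I$, then $j_2$ by $i_2$, and so on, the set $\supp_I(i_l)$ is still present at the $l$th step. By Fact~\ref{f1} we end with a base of $H$, so by Fact~\ref{f2}
\[
B':=(I\setminus\{j_1,\dots,j_m\})\cup\{i_0,i_1,\dots,i_m\}
\]
is a base of $F$.

Call $P_j^+$ \emph{touched} if $Q$ uses one of its reversed edges. There are finitely many touched paths, and they include $P_{j_1}^+,\dots,P_{j_m}^+$. Regard the non-exchange edges of $Q$ as edges of $D^+$, and take their symmetric difference with the edge set of the touched paths. In the resulting finite edge set, every vertex of $V\setminus(T+a)$ has as many outgoing as ingoing edges. Moreover, every element of $B'$ that is not the label of an untouched path has one outgoing edge. Hence we can greedily pick edge-disjoint paths from these elements to $T+a$. Deleting their first vertices and adding the untouched paths of $\cP$ gives a $(B',T+a)$-linkage. This proves \eqref{plus}, and in particular $T\subseteq X$.

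No edge of $D^*$ leads from a reachable vertex to an unreachable one. Therefore $\cP$ uses every ingoing edge and no outgoing edge of $X$. Let $i\in\Ro(X)$ be an element that does not label a path of $\cP$ starting in $X$. Then $D^*$ has an edge from $i$ into $X$, so $i$ is unreachable. It follows that $i\in H$, that each $j\in\supp_I(i)$ is unreachable, and that so is the first vertex of each such $P_j$. Hence the labels of the paths starting in $X$ span $i$, and $X$ is tight for $\cP$.

Consequently $X$ drains to $T$, so by Observation~\ref{concat} the set $F$ cannot be delivered to $X$. By \eqref{plus}, $X$ is the largest superset of $T$ with this property.
\end{proof}

\begin{lem}\label{cut}
Suppose that $t$ is served in $\R$ but is not kept by the $(i,e)$-extension $\R'$. Then there is a set $X$ with $t\in X\subseteq\reach_D(t)$ such that
\begin{enumerate}
\item $\N(t)$ cannot be delivered to $X$ in $\R'$,
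\item $e\in\ing_D(X)$ and $i\in\spn(\Ro(X))$,
\item in $\R$, the set $X$ is tight for every $(B,X)$-linkage in which $B$ is a base of $\N(t)$.
\end{enumerate}
\end{lem}

\begin{proof}
Take a $(B,t)$-linkage in $\R$, where $B$ is a base of $\N(t)$. One of its paths must use $e$, so both ends of $e$ are in $\reach_D(t)$. No edge enters $\reach_D(t)$, so we may delete all other vertices. Then $\N(t)$ is the span of all the roots, both in $\R$ and in $\R'$. Drop the path through $e$ and apply Lemma~\ref{augment} in $\R'$ with $T=\{t\}$. We obtain a largest set $X\ni t$ that satisfies statement 1.

Now let $\cL$ be any linkage as in statement 3 (we have just seen one). By statement 1, some path $L\in\cL$ uses $e$. This path has no vertex in $X$ before $\head(e)$, since stopping it there would contradict statement 1. Apply Lemma~\ref{augment} in $\R'$ to $\cL-L$ with $T=X$. By the maximality of $X$ it returns $X$ itself, so $X$ is tight for $\cL-L$ in $\R'$.

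In particular, $\cL-L$ uses every ingoing edge of $X$ other than $e$. Since $L$ starts outside $X$ and ends in $X$, it enters $X$ through $e$ and never leaves it. Finally, the labels of the paths starting in $X$ belong to $\Ro(X)$, and they span $\Ro_{\R'}(X)=\Ro(X)+i$. This proves statements 2 and 3.
\end{proof}

\section{Passing to and from a vertex set}

It is important that the next lemma does not assume the linkage condition.

\begin{lem}[locality]\label{local}
Let $Y\subseteq V$, let $i\in S$, and let $e$ be an edge of $D[Y]$. If the $(i,e)$-extension of $\R[Y]$ is safe, then the $(i,e)$-extension $\R'$ of $\R$ keeps every served vertex of $\R$.
\end{lem}

\begin{proof}
Let $e$ go from $y$ to $z$, and put $Z=\reach_{D[Y]}(z)$, so that $y\in Z$. No edge of $D[Y]$ enters $Z$, hence the roots of $\R'[Z]$ are exactly the roots of $\R[Y]$ in $Z$. Safety therefore says that $Z$ drains to $z$ in $\R'$.

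Suppose that a served vertex $t$ is not kept, and take $X$ from Lemma~\ref{cut}. Then $z,t\in X$. Deliver $\N(t)$ to $t$ in $\R$, and stop the path through $e$ at $y$. This delivers $\N(t)$ to $Z+t$ in $\R'$. By Observation~\ref{concat}, $\N(t)$ can be delivered to $\{z,t\}\subseteq X$ in $\R'$, a contradiction.
\end{proof}

Applying the lemma with $Y=V$, and then with a general $Y$, we get the following.

\begin{cor}\label{safe}
Let $\R$ satisfy the linkage condition. Then every safe extension of $\R$ satisfies it too, with the same needs. If $i\in S$ and the $(i,e)$-extension of $\R[Y]$ is safe, then so is the $(i,e)$-extension of $\R$.
\end{cor}

\begin{lem}\label{inside}
Let $\R$ satisfy the linkage condition, and let $t$ and $X$ be as in Lemma~\ref{cut}. Then $\R[X]$ satisfies the linkage condition, and $\N(w)\cap\spn(\Ro(X))\subseteq\N_{\R[X]}(w)$ for every $w\in X$.
\end{lem}

\begin{proof}
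Let $\cP$ be a $(B_w,w)$-linkage, where $B_w$ is a base of $\N(w)\subseteq\N(t)$. Extend $B_w$ to a base $B$ of $\N(t)$ by labels of a linkage that delivers $\N(t)$ to $t$. The new labels are not in $\N(w)$, so their paths avoid $\reach_D(w)$. Adding these paths to $\cP$ therefore gives a $(B,X)$-linkage, and $X$ is tight for it by Lemma~\ref{cut}.

Let $B_X\subseteq B$ consist of the labels of the paths that start in $X$. Each element of $\N(w)\cap\spn(\Ro(X))$ is spanned both by $B_w$ and by $B_X$, hence by $B_w\cap B_X$ (Fact~\ref{f1}). Each $f\in\ing_D(X)$ with $\head(f)\in\reach_D(w)$ lies on a path of $\cP$, because the added paths cannot contain it. So the traces of the paths of $\cP$ deliver $\N(w)\cap\spn(\Ro(X))$ and all these edges $f$ to $w$ in $\R[X]$. These elements include every root of $\R[X]$ in $\reach_{D[X]}(w)$, and both assertions follow.
\end{proof}

\section{Augmentation at a given vertex}

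Fix a block $C$. It remains a summand of the matroid when we pass to a restriction. A $C$\textbf{-extension} is the result of a finite, possibly empty, sequence of safe $(i,e)$-extensions with $i\in C$. The goal of this section is the following lemma.

\begin{lem}\label{vertex}
Let $\R$ satisfy the linkage condition and one of Conditions~\ref{forw} and~\ref{back}, and let $v\in V$. Then $\R$ has a $C$-extension in which the roots at $v$ span $\N(v)\cap C$.
\end{lem}

Call a pair $(\R,v)$ \textbf{bad} if $\R$ satisfies the linkage condition but has no such $C$-extension. We first show that every bad pair leads to another one. Infinite paths play no role in this step.

\begin{prop}\label{descent}
If $(\R,v)$ is bad, then there are a $C$-extension $\R'$ of $\R$, a set $X\subseteq V-v$ and a vertex $v'\in X$ such that
\begin{enumerate}
\item $(\R'[X],v')$ is bad,
\item some path in $\R'$ starts with an ingoing edge of $X$, ends at $v$, and has $v'$ as its last vertex in $X$,
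\item $X$ is tight for some $(I,X)$-linkage in $\R'$.
\end{enumerate}
\end{prop}

\begin{proof}
By Corollary~\ref{safe}, replacing $\R$ by a $C$-extension changes neither the badness of $(\R,v)$ nor the set $F:=\N(v)$. As $C$ has finite rank, we may thus assume that no $C$-extension adds a root at $v$.

For a path $Q$ ending at $v$ and an $i\in F$, let $\R(Q,i)$ be obtained from $\R$ by deleting the edges of $Q$ and adding $v$ to $\pi(i)$. Call $(Q,i)$ a \textbf{lead} in $\R$ if
\begin{itemize}
\item $i\in C$ is spanned by the roots at the first vertex of $Q$, but not by the roots at $v$, and
\item $F$ can be delivered to $v$ in $\R(Q,i)$.
\end{itemize}
Leads exist. Indeed, take a linkage $\{P_j\}_{j\in B}$ to $v$, where $B$ is a base of $F$. By badness some $i\in B\cap C$ is not spanned by $\Ro(v)$, and then $(P_i,i)$ is a lead. Replacing $\R$ by a $C$-extension once more, we may assume that $\R$ has a lead $(Q,i)$ and that no $C$-extension of $\R$ has a lead with a shorter path. We will show that $\R'=\R$ now works. The path $Q$ is not trivial. Let $e$ be its first edge, going from $u$ to $x$.

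We may assume that $i\in\Ro(u)$. To see this, deliver $F$ to $v$ in $\R(Q,i)$. By adding trivial paths and discarding others, we can arrange that the labels form a base $B$ of $F$ that contains $i$ and a base of $\Ro(v)$. Fact~\ref{f2} gives an $i'\in\Ro(u)\cap C$ outside $\spn(B-i)$ for which $B-i+i'$ is a base of $F$. Then $(Q,i')$ is also a lead.

If $\Ro(x)$ spanned $i$, then $(Q[x,v],i)$ would be a shorter lead. So the $(i,e)$-extension is defined. It is not safe, since otherwise $(Q[x,v],i)$ would be a shorter lead in it. Let $X$ be given by Lemma~\ref{cut} with $t=x$. Statement 3 holds because $x$ is served.

In the $(i,e)$-extension we can deliver $F\supseteq\N(x)$ to $v$: take a linkage that does so in $\R(Q,i)$, and use $Q[x,v]$ for the label $i$. Hence $v\notin X$. Let $v'$ be the last vertex of $Q$ in $X$. Then $Q$ witnesses statement 2, and $Q':=Q[v',v]$ is shorter than $Q$.

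It remains to prove statement 1. By Lemma~\ref{inside}, $\R[X]$ satisfies the linkage condition and $i\in\N_{\R[X]}(v')$. Suppose that $(\R[X],v')$ is not bad. Then some finite sequence of safe extensions of $\R[X]$, by elements of $C$, makes the roots at $v'$ span $i$. By Corollary~\ref{safe}, the same sequence turns $\R$ into a $C$-extension $\R^*$. Since $v\notin X$ and no edge of $Q'$ has its head in $X$, we have
\[
\R(Q',i)[X]=\R[X].
\]
So we may also perform the sequence in $\R(Q',i)$, where it results in $\R^*(Q',i)$. In $\R(Q',i)$ the vertex $v$ is served and has need $F$, because $(Q,i)$ is a lead. By Lemma~\ref{local}, every step keeps $v$. Thus $(Q',i)$ is a lead in $\R^*$, contrary to the choice of $Q$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{vertex}]
Suppose that $(\R_0,v_0):=(\R,v)$ is bad, and put $X_0=V$. Given a bad pair $(\R_n,v_n)$ on the vertex set $X_n$, Proposition~\ref{descent} yields a $C$-extension $\R_n'$, a set $X_{n+1}\subseteq X_n-v_n$ and a vertex $v_{n+1}$. We put $\R_{n+1}=\R_n'[X_{n+1}]$ and continue with the bad pair $(\R_{n+1},v_{n+1})$. Below, $D$, $S$, $\Ro$ and $\N$ refer to the original $\R$.

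Take the linkage from statement 3 at step $n$. Discard the paths that start in $X_{n+1}$, stop the others at their first vertex in $X_{n+1}$, and call the result $\cP_n$. The last edges of these paths are exactly the ingoing edges of $X_{n+1}$ in $\R_n'$, so $\cP_n\neq\varnothing$ by statement 2. Apart from their last vertices, the paths lie in $X_n\setminus X_{n+1}$. By tightness and the independence of the labels,
\begin{equation}\label{label}
\text{no label of }\cP_n\text{ is spanned by }\Ro_{\R_n'}(X_{n+1}),\text{ a set that includes }\Ro(X_{n+1}).
\end{equation}
Suppose that a path of $\cP_n$ has a label $i\in S$, and that an infinite path $P$ in $D[X_{n+1}]$ is reachable in $D$ from its first vertex. Roots move only along edges of $D$, so $i\in\N(V(P))$. On the other hand, $i\notin\spn(\Ro(V(P)))$ by \eqref{label}. It therefore suffices to find such a $P$ that is backward-infinite under Condition~\ref{back}, and one that is forward-infinite under Condition~\ref{forw}.

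\emph{The backward case.} By statement 2, for each $n$ there is a nontrivial path from $v_{n+1}$ to $v_n$ whose vertices after the first lie in $X_n\setminus X_{n+1}$. For $n\geq1$, these paths join to form a backward-infinite path $P$ in $D[X_1]$ that ends at $v_1$. Again by statement 2, $v_1$ is reachable from the last edge of a path of $\cP_0$. The label of that path is in $S$, so $P$ is as required.

\emph{The forward case.} By induction, the matroid of each $\R_n$ has finite rank and each $\cP_n$ is finite. Let $G$ be the union of all the paths of all the $\cP_n$. Then $G$ is infinite. Its out-degrees are finite, since the edges with tail in $X_n\setminus X_{n+1}$ come from $\cP_n$.

The rank of $S\cap\Ro_{\R_n}(X_n)$ does not increase with $n$, and by \eqref{label} it drops whenever $\cP_n$ has a label in $S$. So only finitely many of our paths have labels in $S$. Any other label of $\cP_n$ is the last edge $f$ of a path of some $\cP_m$ with $m<n$. A path with this label starts at $\head(f)$, because only elements of $C$ are ever moved. By induction on $n$, every vertex of $G$ is therefore reachable in $G$ from the first vertex of one of the finitely many paths with a label in $S$.

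By Kőnig's lemma, $G$ has a forward-infinite path that starts at the first vertex of such a path, belonging to $\cP_n$ say. Only finitely many vertices of $G$ lie outside $X_{n+1}$. Hence a tail of this infinite path lies in $D[X_{n+1}]$ and is as required.
\end{proof}

\section{From local augmentations to a packing}

Let $\R$ satisfy the assumptions of Theorem~\ref{main}. For a branching packing $\cB$, let $\R_\cB$ be obtained from $\R$ by deleting the edges used by $\cB$ and replacing each $\pi(i)$ by $V(\cB_i)$. Its needs are contained in those of $\R$. Call a vertex $v$ \textbf{complete} if $\Ro_\cB(v)$ spans $\N(v)$. Call $\cB$ \textbf{tidy} if it is independent and the head of every edge that it uses is complete.

\begin{prop}\label{tidy}
If $\cB$ is tidy, then $\N(v)$ can be delivered to $v$ in $\R_\cB$ for every $v\in V$.
\end{prop}

\begin{proof}
Take a linkage $\{P_j\}_{j\in B}$ to $v$ in $\R$, where $B$ is a base of $\N(v)$. Let $Q_j$ be the longest terminal segment of $P_j$ that has no edge used by $\cB$, and let $w_j$ be its first vertex. Either $w_j\in\pi(j)$ or $w_j$ is complete. In both cases $\Ro_\cB(w_j)$ is a subset of $\N(v)$ that spans $j$.

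For each block $C$, the set $B\cap C$ is a finite base of $\N(v)\cap C$. By Fact~\ref{f2}, we can replace its elements one by one, each $j$ by some $j'\in\Ro_\cB(w_j)\cap C$, so that it remains a base. The paths $Q_j$ with the labels $j'$ deliver $\N(v)$ to $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Order the branching packings by inclusion in each coordinate. The packing without edges is tidy. The union of a chain of tidy packings is a tidy packing, because independence is decided by finite subsets. By Zorn's lemma, there is a tidy packing $\cB$ that is contained in no other. We show that every vertex is complete, which finishes the proof.

Suppose that $v$ is not complete. By Proposition~\ref{tidy}, $\R_\cB$ satisfies the linkage condition and has the same needs as $\R$. As it has fewer edges and more roots, it also inherits Condition~\ref{forw} or~\ref{back}. By Corollary~\ref{safe}, all this remains true after finitely many safe extensions. Each $(i,e)$-extension adds $e$, together with a new vertex, to the $i$th branching, and the packing stays independent.

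Starting from $\R_\cB$, we apply Lemma~\ref{vertex} $\omega$ times. We apply it to every pair $(w,C)$ in which $C$ is a block and $w$ is either $v$ or the head of an edge added during this process. There are countably many blocks and each application adds finitely many edges, so the pairs can be scheduled in such a way that each one is treated at some finite step.

The union of the resulting packings is an independent packing in which all these vertices $w$ are complete. It is therefore tidy. It properly contains $\cB$, since $v$ has become complete. This is a contradiction.
\end{proof}

\end{document}
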